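\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=.9in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\miss}{\mathrm{miss}}

\title{Testing $k$-Modal Distributions: Short Proofs via Mixtures of Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daskalakis, Diakonikolas, Servedio, Valiant and Valiant gave nearly matching upper and lower bounds for testing identity and estimating $L_1$ distance between monotone or $k$-modal distributions over $\{1,\dots,n\}$, with the second distribution either known or unknown. They did so by reductions to and from arbitrary distributions on about $k\log n$ points.

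We give short proofs of all of these bounds. Both reductions come from viewing a $k$-modal distribution as a mixture of uniform distributions on intervals. For the algorithms, we cut the domain at geometrically increasing distances from a few sample points. For the lower bounds, we replace the $i$th point of a small domain by the uniform distribution on an interval of length $R^i$. The new proofs also give slightly more: the additive term $k^2/\eps^4$ drops to $k/\eps$, and the lower bounds no longer lose iterated logarithms.
\end{abstract}

\section{Introduction}

Two basic questions about a pair of distributions $p,q$ over $[n]$ are whether they are equal and how far apart they are. At constant accuracy, the first takes $\Theta(n^{1/2})$ samples if $q$ is known and $\Theta(n^{2/3})$ if it is not \cite{VV17,CDVV14}. The second takes $\Theta(n/\log n)$ samples in both cases \cite{VV11a,VV11b}.

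Shape constraints make these questions exponentially cheaper. Batu, Kumar and Rubinfeld \cite{BKR04} showed that polylogarithmically many samples suffice to test identity of monotone distributions. Daskalakis, Diakonikolas, Servedio, Valiant and Valiant \cite{DDSVV} then proved that $k$-modal distributions over $[n]$ behave, for both questions, much like arbitrary distributions over $[k\log n]$. The purpose of this paper is to give a simpler proof of their result.

\subsection{Our results.}

The \emph{identity} problem is to distinguish $p=q$ from $\dtv(p,q)\ge\eps$. The \emph{estimation} problem is to output $\dtv(p,q)$ to within $\pm\eps$. We have samples from $p$, while $q$ is either given explicitly (``known'') or given by samples (``unknown''). The two distributions are promised to be both monotone or both $k$-modal. This makes eight problems in all.

\begin{theorem}\label{thm:main}
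Let $n\ge4$ and $1\le k\le n$. The bounds in the columns of Table~\ref{tab} marked ``here'' hold in the following sense.
\begin{enumerate}
\item For $0<\eps<1$ and $0<\delta\le1/2$, each problem can be solved with probability $1-\delta$ using $O(\log(1/\delta))$ times the listed number of samples, in time $\poly(k,\log n,1/\eps)\cdot\log(1/\delta)$.
\item For $k=O(n^{1/2})$ and large $n$, success probability $2/3$ requires a constant times the listed number of samples. For identity, this holds for distinguishing $p=q$ from $\dtv(p,q)>1/2$. For estimation, it holds for distinguishing $\dtv(p,q)<a$ from $\dtv(p,q)>b$ for any fixed $0<a<b<1/2$, and hence for every fixed $\eps<1/4$.
\end{enumerate}
\end{theorem}

Every bound is at least as strong as its counterpart in \cite{DDSVV}. For small constant $\eps$, the bounds in rows 1--4, 7 and 8 now match up to constant factors.

\begin{table}[t]
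\centering\small
\renewcommand{\arraystretch}{1.55}
\begin{tabular}{|c|l|c|c|c|c|}
\hline
 & & \multicolumn{2}{c|}{\bf Upper bound} & \multicolumn{2}{c|}{\bf Lower bound}\\
 & \bf Problem & \cite{DDSVV} & here & \cite{DDSVV} & here\\
\hline\hline
\multicolumn{6}{|c|}{\bf Monotone distributions, $\lambda=\log n$}\\ \hline
1 & Identity, $q$ known & $\frac{\lambda^{1/2}}{\eps^{5/2}}\log\lambda$ & $\frac{\lambda^{1/2}}{\eps^{5/2}}$ & $\lambda^{1/2}$ & $\lambda^{1/2}$\\ \hline
2 & Identity, $q$ unknown & $\frac{\lambda^{2/3}}{\eps^{10/3}}\log\lambda$ & $\frac{\lambda^{2/3}}{\eps^{5/2}}$ & $\big(\frac{\lambda}{\log\lambda}\big)^{2/3}$ & $\lambda^{2/3}$\\ \hline
3, 4 & Estimation, either case & $\frac{\lambda}{\eps^3\log\lambda}$ & $\frac{\lambda}{\eps^3\log\lambda}$ & $\frac{\lambda}{\log\lambda\,\log\log\lambda}$ & $\frac{\lambda}{\log\lambda}$\\ \hline
\multicolumn{6}{|c|}{\bf $k$-modal distributions, $\lambda=k\log n$}\\ \hline
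5 & Identity, $q$ known & $\frac{k^2}{\eps^4}+\frac{\lambda^{1/2}}{\eps^3}\log\frac\lambda\eps$ & $\frac k\eps+\frac{\lambda^{1/2}}{\eps^3}$ & $\lambda^{1/2}$ & $\lambda^{1/2}$\\ \hline
6 & Identity, $q$ unknown & $\frac{k^2}{\eps^4}+\frac{\lambda^{2/3}}{\eps^{10/3}}\log\frac\lambda\eps$ & $\frac k\eps+\frac{\lambda^{2/3}}{\eps^3}$ & $\big(\frac{\lambda}{\log\lambda}\big)^{2/3}$ & $\lambda^{2/3}$\\ \hline
7, 8 & Estimation, either case & $\frac{k^2}{\eps^4}+\frac{\lambda}{\eps^4\log\lambda}$ & $\frac{\lambda}{\eps^4\log\lambda}$ & $\frac{\lambda}{\log\lambda\,\log\log\lambda}$ & $\frac{\lambda}{\log\lambda}$\\ \hline
\end{tabular}
\caption{Sample complexity up to constant factors. The columns marked \cite{DDSVV} reproduce Table~1 of the 2011 arXiv version of that paper.}
\label{tab}
\end{table}

\medskip\noindent{\bf Comparison with prior work.}
We keep the framework of \cite{DDSVV}, in which each problem is reduced to and from the same problem for arbitrary distributions on a small domain. As there, the bounds for arbitrary distributions are quoted (Section~\ref{sec:general}). They are our only external input, and none of them concerns shape constraints. We quote later versions of these bounds, but our reduced domains have the same size as in \cite{DDSVV}, so this affects only logarithmic factors and powers of $\eps$.

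What changes is the reductions. The algorithms of \cite{DDSVV} need a discrete form of Birg\'e's theorem \cite{Birge}, proved by treating short and long intervals separately. They also need the Dvoretzky--Kiefer--Wolfowitz inequality, a classification of intervals into three types, a test for the direction of monotonicity, and a lemma on refining partitions. All of this is replaced by Lemmas~\ref{lem:grid} and~\ref{lem:sample}. Their lower bounds use a two-stage subdivision whose cost depends on the ratio of the largest to the smallest probability in the hard instance. Lemma~\ref{lem:embed} has one stage and no such dependence.

Diakonikolas, Kane and Nikishkin \cite{DKN15a,DKN15b,DKN17} later gave another route to the upper bounds for identity. It combines Birg\'e's theorem with new testers for the $\mathcal A_k$ distance. It gives $O(\lambda^{1/2}\eps^{-5/2})$ in row~5, which is better than our bound, and it beats our row~6 for large $k$. It does not cover estimation. The general methods for building partitions in \cite{CDSS13,FLV17} draw at least as many samples as there are pieces in a histogram approximation, so they do not give bounds sublogarithmic in $n$.

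\subsection{Techniques.}

A non-increasing distribution is a mixture of uniform distributions on initial intervals. This is the discrete form of Khintchine's theorem \cite{Khi38}, and we use it in both directions.

For the upper bounds, we need a partition with few cells such that averaging $p$ over each cell changes it little. Averaging is linear, so it is enough to treat one uniform distribution at a time. Geometrically spaced cuts around a point handle every interval containing that point. A leave-one-out count then shows that a few samples hit most intervals of the mixture. For the lower bounds, we use an arbitrary distribution as the mixing weights of intervals with rapidly growing lengths. The components are then almost mutually singular, so distances are almost preserved.

The ingredients have precedents. Geometric spacing is due to Birg\'e \cite{Birge}. Fischer, Lachish and Vasudev \cite{FLV17} cut the domain at sample points, and dyadic intervals around sample points occur in \cite{DKN17}. The leave-one-out count is a standard device (see \cite{GW01}). Rubinfeld and Servedio \cite{RS09} used mixtures of uniform distributions as hard monotone instances on the Boolean cube. Placing monotone blocks side by side to obtain hard $k$-modal instances is from \cite{DDSVV}.

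\section{Notation and Preliminaries}

\subsection{Notation.}

Intervals are nonempty sets of consecutive integers, and $[n]=[1,n]$. Logarithms are to base $2$ unless marked otherwise. We write $\one_I$ for the indicator of $I$, $u_I$ for the uniform distribution on $I$, and $\dtv(p,q)=\frac12\|p-q\|_1$. For an explicitly given distribution, we assume that we can compute the mass of an interval, and hence simulate samples.

We use the definition of modes from \cite{DDSVV}. An interval $[x,y]\subseteq[2,n-1]$ on which $p$ is constant is a \emph{max-interval} if $p(x-1)$ and $p(y+1)$ are both smaller than that constant, and a \emph{min-interval} if both are larger. The distribution $p$ is \emph{$k$-modal} if these intervals number at most $k$ in total.

Fix a partition of $[n]$ into intervals, called \emph{cells}. The \emph{reduced} distribution $p_r$ lives on the set of cells and gives cell $C$ mass $p(C)$. The \emph{flattened} distribution is $p_f=\sum_C p(C)\,u_C$. The following observation underlies the framework of \cite{DDSVV}.

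\begin{lemma}\label{lem:reduce}
For every partition, $0\le\dtv(p,q)-\dtv(p_r,q_r)\le\dtv(p,p_f)+\dtv(q,q_f)$.
\end{lemma}

\begin{proof}
Both $\dtv(p_r,q_r)$ and $\dtv(p_f,q_f)$ equal $\frac12\sum_C|p(C)-q(C)|$, which is at most $\dtv(p,q)$. The upper bound is the triangle inequality along $p,p_f,q_f,q$.
\end{proof}

\subsection{Known bounds for arbitrary distributions.}\label{sec:general}

In the next two theorems, $p$ and $q$ are arbitrary distributions over $[\ell]$.

\begin{theorem}\label{thm:upper}
For $1/\ell\le\eps<1$, there are polynomial-time algorithms with success probability $9/10$ for:
\begin{enumerate}
\item[(a)] identity with $q$ known, using $O(\ell^{1/2}\eps^{-2})$ samples \cite{VV17};
\item[(b)] identity with $q$ unknown, using $O(\ell^{2/3}\eps^{-4/3}+\ell^{1/2}\eps^{-2})$ samples \cite[Theorem~1]{CDVV14};
\item[(c)] estimation with $q$ known or unknown, using $O(\eps^{-2}\ell/\log\ell)$ samples \cite{VV11b,JHW18}.
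\end{enumerate}
\end{theorem}

For the full range of $\eps$ in (c), see \cite[Sections II and III]{JHW18}. There $s$ samples give mean squared error $O(\ell/(s\log s))$ whenever $\log s=O(\log\ell)$.

\begin{theorem}\label{thm:lower}
For large $\ell$, success probability $2/3$ requires:
\begin{enumerate}
\item[(a)] $\Omega(\ell^{1/2})$ samples to distinguish $p=u_{[\ell]}$ from $\dtv(p,u_{[\ell]})\ge3/4$;
\item[(b)] $\Omega(\ell^{2/3})$ samples to distinguish $p=q$ from $\dtv(p,q)\ge3/4$, with $q$ unknown \cite{Val11,CDVV14};
\item[(c)] $\Omega(\ell/\log\ell)$ samples to distinguish $\dtv(p,u_{[\ell]})<a$ from $\dtv(p,u_{[\ell]})>b$, for any fixed $0<a<b<1/2$ \cite{VV11a,VV11b}.
\end{enumerate}
\end{theorem}

Part (a) is the birthday bound. Compare $u_{[\ell]}$ with the uniform distribution on a random set of $\lfloor\ell/4\rfloor$ points. In both cases, $\sqrt\ell/10$ samples are distinct with probability at least $39/40$, and they are then a uniformly random sequence of distinct points. Part (b) is the construction of \cite[Section~4]{CDVV14} with its parameter set to $3/4$; its far pairs have $\|p-q\|_1=3/2$. Part (c) is stated in the form used in \cite{DDSVV}.

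\section{Testing and Estimating Monotone Distributions}

\subsection{Flattening a mixture of intervals.}

\begin{definition}
Let $t\ge1$ be an integer, let $\rho=1+1/t$, and let
\[
D=\{0\}\cup\{\lceil\rho^j\rceil: j=0,1,2,\dots,\ \rho^j\le n\}.
\]
For nonempty $S\subseteq[n]$, the \emph{grid} $\G_t(S)$ is the partition of $[n]$ obtained by cutting just left of $s-d$ and just right of $s+d$, for all $s\in S$ and $d\in D$. Cuts outside the domain are ignored.
\end{definition}

The grid has at most $2|S||D|+1=O(|S|\,t\log n)$ cells. Given a mixture $p=\sum_I w_Iu_I$ of uniform distributions on intervals, let
\[
\miss(S)=\sum_{I:\,I\cap S=\emptyset}w_I
\]
be the weight of the intervals that $S$ misses.

\begin{lemma}\label{lem:grid}
With respect to $\G_t(S)$, we have $\dtv(p,p_f)\le1/t+\miss(S)$.
\end{lemma}

\begin{proof}
Flattening is linear, so $\dtv(p,p_f)\le\sum_Iw_I\,\dtv(u_I,(u_I)_f)$. Each distance on the right is at most $1$. It suffices to show that it is at most $1/t$ when $I$ contains some $s\in S$.

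Write $I=[s-x,s+y]$, and round $x$ and $y$ down to the nearest elements $x',y'$ of $D$. Then $x-x'\le x/t$. This is clear if $x=0$, and if $\rho^j\le x<\rho^{j+1}$ then $x'\ge\lceil\rho^j\rceil$, so $x-x'\le\rho^j/t\le x/t$. Likewise $y-y'\le y/t$.

Thus $I'=[s-x',s+y']$ is a union of cells inside $I$ with $u_I(I')\ge1-1/t$. Since $u_I$ is constant on $I'$, flattening leaves it unchanged there. Two distributions that agree pointwise on a set of mass at least $1-1/t$ are at distance at most $1/t$.
\end{proof}

If $p$ is non-increasing on $[x,y]$, then
\begin{equation}\label{eq:layers}
p\cdot\one_{[x,y]}=p(y)\,\one_{[x,y]}+\sum_{z=x}^{y-1}\big(p(z)-p(z+1)\big)\,\one_{[x,z]},
\end{equation}
and all coefficients are nonnegative. The mirror image holds if $p$ is non-decreasing. So a monotone distribution over $[n]$ is a mixture of uniform distributions on intervals that all contain $1$ or all contain $n$. For $S=\{1,n\}$ we get $\miss(S)=0$, and Lemma~\ref{lem:grid} gives $\dtv(p,p_f)\le1/t$. This recovers Birg\'e's decomposition.

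\subsection{The algorithm.}\label{sec:alg}

One algorithm serves for all eight problems. Only the choice of $S$ varies. Throughout, $t=\lceil80/\eps\rceil$.

\medskip
\noindent\fbox{\begin{minipage}{0.97\linewidth}
\textsc{Grid-Reduce}

\smallskip
{\bf Inputs:} accuracy $\eps$; access to $p$ and $q$; a set $S\subseteq[n]$.
\begin{enumerate}
\item Form the partition $\G_t(S)$.
\item Run the algorithm of Theorem~\ref{thm:upper} for the same problem on $p_r$ and $q_r$, with accuracy $\eps/2$, and return its answer. To sample from a reduced distribution, draw a fresh sample from the original one and report its cell. If $q$ is known, compute $q_r$ directly.
\end{enumerate}
\end{minipage}}
\medskip

Suppose that the grid satisfies
\begin{equation}\label{eq:good}
\dtv(p,p_f)+\dtv(q,q_f)\le\eps/2 .
\end{equation}
By Lemma~\ref{lem:reduce}, $\dtv(p_r,q_r)$ is within $\eps/2$ of $\dtv(p,q)$, and it is zero if $p=q$. So for both identity and estimation, the answer is correct with probability at least $9/10$. Repeating the whole procedure $O(\log(1/\delta))$ times and taking the majority or median gives probability $1-\delta$. Building the grid and locating a sample in it take $\poly(|S|,t,\log n)$ bit operations.

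For monotone $p$ and $q$, take $S=\{1,n\}$. The left side of \eqref{eq:good} is then at most $2/t\le\eps/2$. After padding with points of mass zero, the reduced domain has size $\ell=\Theta(\eps^{-1}\log n)$ with $\ell\ge2/\eps$. Substituting this into Theorem~\ref{thm:upper} gives the upper bounds in rows 1--4.

\section{Extension to $k$-modal Distributions}

For $k$-modal distributions we let $S$ be a random sample.

\begin{lemma}\label{lem:sample}
Every $k$-modal distribution $p$ can be written as a mixture $\sum_Iw_Iu_I$ such that independent samples $X_1,\dots,X_m$ from $p$ satisfy
\[
\E\big[\miss(\{X_1,\dots,X_m\})\big]\le\frac{k+1}{m+1}.
\]
\end{lemma}

\begin{proof}
Read the nonzero differences $p(x+1)-p(x)$ from left to right. Each change of sign marks a different max-interval or min-interval. So $[n]$ splits into at most $k+1$ intervals, which we call pieces, on each of which $p$ is monotone. Applying \eqref{eq:layers} or its mirror image to each piece writes $p$ as a mixture $\sum_Iw_Iu_I$. Any two intervals that come from the same piece are nested.

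Draw $m+1$ independent pairs $(I_0,X_0),\dots,(I_m,X_m)$, where $I_j$ is chosen according to $w$ and $X_j$ is uniform in $I_j$. The $X_j$ are then independent samples from $p$. Call $j$ \emph{lonely} if $I_j$ contains no $X_i$ with $i\ne j$. If $I_i\subseteq I_j$ for some $i\neq j$, then $j$ is not lonely. Hence each piece accounts for at most one lonely index, and at most $k+1$ indices are lonely.

By symmetry, index $0$ is lonely with probability at most $(k+1)/(m+1)$. Given $X_1,\dots,X_m$, the probability that it is lonely is exactly $\miss(\{X_1,\dots,X_m\})$.
\end{proof}

Now let $p$ and $q$ be $k$-modal. Let $S$ consist of $m=(k+1)t$ samples from each of them (simulated, if $q$ is known), and run \textsc{Grid-Reduce}. Adding points to a set cannot increase $\miss$, so Lemmas~\ref{lem:grid} and~\ref{lem:sample} give
\[
\E\big[\dtv(p,p_f)+\dtv(q,q_f)\big]\le2\Big(\frac1t+\frac{k+1}{m+1}\Big)\le\frac4t\le\frac{\eps}{20}.
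\]
By Markov's inequality, \eqref{eq:good} holds with probability at least $9/10$. One run is therefore correct with probability at least $4/5$, and we amplify as before, with a new $S$ in each run.

Choosing $S$ costs $O(k/\eps)$ samples, and the padded reduced domain has size $\ell=\Theta(\eps^{-2}k\log n)$. Theorem~\ref{thm:upper} gives the upper bounds in rows 5--8. In rows 7 and 8 the term $k/\eps$ is absorbed, because $k\le n$ implies $\log(k\log n)\le2\log n$. This proves part~1 of Theorem~\ref{thm:main}.

\section{Lower Bounds}

We now embed arbitrary distributions among $k$-modal ones. In this section we allow $k=0$, which gives the monotone case. Fix an integer $R\ge3$ and set
\[
B=\lfloor k/2\rfloor+1,\qquad L=\lfloor\log_R(n/B)\rfloor,\qquad \ell=BL .
\]
For $k=O(n^{1/2})$, fixed $R$ and large $n$, we have $\ell=\Theta((k+1)\log n)$.

\begin{definition}
Divide the first $BR^L\le n$ points of $[n]$ into $B$ consecutive blocks of length $R^L$. Identify $[\ell]$ with $[B]\times[L]$. For $j=(\beta,i)$, let $J_j$ consist of the first $R^i$ points of block $\beta$. For a distribution $p$ over $[\ell]$, define
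\[
\Phi p=\sum_{j\in[\ell]}p(j)\,u_{J_j}.
\]
\end{definition}

A sample $j$ from $p$ yields a sample from $\Phi p$: output a uniform point of $J_j$.

\begin{lemma}\label{lem:embed}
For all distributions $p,q$ over $[\ell]$, the distribution $\Phi p$ is $k$-modal (non-increasing if $k=0$), and
\[
(1-2/R)\,\dtv(p,q)\le\dtv(\Phi p,\Phi q)\le\dtv(p,q).
\]
\end{lemma}

\begin{proof}
The distribution $\Phi p$ is non-increasing on each block and vanishes after the last one. So it steps up at most $B-1$ times. Each max-interval is entered by a step up, and each min-interval is left by one. Hence there are at most $2(B-1)\le k$ of them in total.

Let $v=p-q$. The upper bound is the triangle inequality for $\sum_jv(j)u_{J_j}$. For the lower bound, write $u_{J_j}=h_j+g_j$, where for $j=(\beta,i)$ the function $h_j$ is the restriction of $u_{J_j}$ to the first $R^{i-1}$ points of $J_j$. Then $\|h_j\|_1=1/R$ and $\|g_j\|_1=1-1/R$. The $g_j$ have pairwise disjoint supports, so
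\[
\|\Phi p-\Phi q\|_1\ge\Big\|\sum_jv(j)g_j\Big\|_1-\Big\|\sum_jv(j)h_j\Big\|_1\ge\Big(1-\frac1R\Big)\|v\|_1-\frac1R\|v\|_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of part 2 of Theorem~\ref{thm:main}]
An algorithm for $k$-modal distributions can be run on $\Phi p$ and $\Phi q$ using the same number of samples from $p$ and $q$. If $q$ is known, so is $\Phi q$.

For identity, take $R=8$. Equal distributions stay equal, and distance at least $3/4$ becomes distance at least $9/16>1/2$. Parts (a) and (b) of Theorem~\ref{thm:lower} therefore give the lower bounds $\Omega(\ell^{1/2})$ and $\Omega(\ell^{2/3})$.

For estimation, fix $b'\in(b,1/2)$ and take $R$ so large that $(1-2/R)b'\ge b$. Distance below $a$ stays below $a$, and distance above $b'$ stays above $b$. Part (c) of Theorem~\ref{thm:lower}, applied to $a$ and $b'$, gives $\Omega(\ell/\log\ell)$ when $q$ is known, and so also when it is unknown. Finally, an estimate with error $\eps<1/4$ solves this distinguishing problem whenever $b-a\ge2\eps$.
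\end{proof}

\section{Conclusions}

The algorithms use only one property of a $k$-modal distribution: it is a mixture of uniform distributions on intervals drawn from $O(k)$ nested families. The same upper bounds therefore hold for mixtures of $k$ unimodal distributions, which can have far more than $k$ modes.

The authors of \cite{DDSVV} asked whether their partition can be constructed from $o(k)$ samples. Appendix~\ref{app}, which is not needed for Theorem~\ref{thm:main}, shows that it cannot. Thus the sample size in Section~4 has the best possible dependence on $k$ for this task. We have not tried to optimize the dependence on $\eps$.

\appendix

\section{Constructing a partition takes $\Omega(k)$ samples}\label{app}

\begin{prop}
Let $k\ge1$ and $\ell+k\le n/2$. Suppose that, for every $k$-modal $p$ over $[n]$, an algorithm outputs a partition with at most $\ell$ cells, and that $\dtv(p,p_f)\le1/10$ with probability at least $9/10$. Then the algorithm draws more than $k/4$ samples in the worst case.
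\end{prop}

\begin{proof}
Let $r=\lceil k/2\rceil$, and let $Z_1,\dots,Z_r$ be independent and uniform in $[n]$. Let $p$ be the law of $Z_i$ for a uniformly random $i\in[r]$, and let $T$ be its support. Each max-interval contains a point of $T$. Each min-interval is immediately followed by a point of $T$ other than the leftmost. So $p$ has at most $2r-1\le k$ such intervals and is $k$-modal.

Suppose the algorithm draws at most $k/4$ samples. Fix its coins and the indices $i$ used to generate its samples. At least half of the indices are unused. Writing $C_i$ for the cell containing $Z_i$, we have
\[
p_f(T)=\frac1r\sum_{i=1}^r\frac{|T\cap C_i|}{|C_i|}.
\]
For an unused $i$, condition on all $Z_j$ with $j\ne i$, and let $n_C$ be the number of them in cell $C$. The partition is now fixed and $Z_i$ is still uniform, so
\[
\E\,\frac{|T\cap C_i|}{|C_i|}\le\sum_C\frac{|C|}{n}\cdot\frac{1+n_C}{|C|}\le\frac{\ell+r}{n}\le\frac12 .
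\]
The remaining terms are at most $1$, so $\E[p_f(T)]\le3/4$. Since $p(T)=1$, it follows that $\E[\dtv(p,p_f)]\ge1/4$. But the guarantee of the algorithm implies $\E[\dtv(p,p_f)]\le1/5$, a contradiction.
\end{proof}

\end{document}
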